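\documentclass[oneside,english]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Prob}{\operatorname{Prob}}

\begin{document}

\title[Universality for Slater determinants]{Universality for Slater determinants and emergence of the Fubini--Study measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a polarized manifold $(X,L)$, sample $N=\dim H^0(X,kL)$ points, either independently or from one of Berman's temperature deformed determinantal point processes. The sections vanishing at all but $M$ of the points define a random rational map from $X$ to $\PP^{M-1}$. We prove that if $\dim X\geq2$, then in balanced coordinates this map sends every normalized volume form to the Fubini--Study measure as $k\to\infty$. Hence cross-ratios of Slater determinants have the same limiting laws as for matrices of independent complex Gaussians. This is false on Riemann surfaces. On a canonically polarized manifold the resulting canonical random maps asymptotically pull the Fubini--Study metric back to the K\"ahler--Einstein metric, after scaling, and push the K\"ahler--Einstein volume forward to the Fubini--Study volume. The proof combines an exchange inequality for determinants with a rigidity argument for stationary meromorphic maps.
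\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{be1,be2} Berman constructs K\"ahler--Einstein metrics from random points whose joint density is a power of a Slater determinant. On a Riemann surface this determinant essentially factorizes, and the points form a Coulomb gas. In higher dimensions there is no such formula \cite[Example 5.6]{be1}, and the large deviation principle of \cite{be1} sees only the exponential order of magnitude of the determinant.

Here we determine how the determinant changes when a bounded number of the points are resampled, up to factors attached to the individual points. The answer is universal: in every dimension greater than one, it changes like the determinant of a Gaussian matrix.

\subsection{A universality theorem for Slater determinants}

Let $X$ be a connected compact complex manifold of dimension $n$, let $L$ be an ample line bundle with a smooth Hermitian metric $\|\cdot\|$, and let $dV$ be a smooth volume form of total mass one. Put $N=\dim H^0(X,kL)$ and $\det S(x_1,\dots,x_N)=\det(s_i(x_j))$, where $(s_i)$ is a basis of $H^0(X,kL)$. Given a bounded sequence $\beta_k\geq0$, sample $(x_1,\dots,x_N)$ from the probability measure proportional to
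\begin{equation}\label{gibbs}
\|\det S(x_1,\dots,x_N)\|^{2b}\,dV^{\otimes N},\qquad b:=\beta_k/k .
\end{equation}
For $\beta_k>0$ these are the point processes of \cite{be1}. For $\beta_k=0$ the points are independent.

Fix $M\geq2$. The space
\[
W_M:=\{s\in H^0(X,kL):\ s(x_{M+1})=\dots=s(x_N)=0\}
\]
almost surely has dimension $M$. A basis $F$ of $W_M$ defines a rational map $[F]:X\dashrightarrow\PP^{M-1}$. A probability measure $\nu$ on $\PP^{M-1}$ is \emph{balanced} if $\int zz^*|z|^{-2}d\nu=I/M$. We call $F$ balanced if $[F]_*dV$ is. A measure which charges no hyperplane can be balanced by a projective transformation, which is unique modulo the unitary group \cite{bly,do}. So $W_M$ has a balanced basis $F_k$, unique up to unitary maps and scaling. Let $\nu_{FS}$ be the unitarily invariant probability measure on $\PP^{M-1}$.

\begin{thm}\label{main}
Assume that $n\geq2$. For every $M\geq2$ and every probability measure $\mu$ which is absolutely continuous with respect to $dV$,
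\[
[F_k]_*\mu\longrightarrow\nu_{FS}\qquad(k\to\infty)
\]
weakly, in probability.
\end{thm}

In other words, the values of the $M$ sections at a random point are, up to a common factor, asymptotically independent standard complex Gaussians. Since $\mu$ is arbitrary, their ratios forget the position of the point. The assumption $n\geq2$ is necessary: for $X=\PP^1$ the map $[F_k]$ is the Veronese embedding of degree $M-1$ for all large $k$.

To phrase the theorem in terms of determinants, consider the Lagrange interpolation sections
\[
\ell_i(y):=\frac{\det S(x_1,\dots,x_{i-1},y,x_{i+1},\dots,x_N)}{\det S(x_1,\dots,x_N)} .
\]
As a matrix of numbers, $(\ell_i(y_j))$ is defined up to rescaling its rows and columns, which corresponds to choosing frames of $L$.

\begin{cor}\label{ginibre}
Assume that $n\geq2$. Let $y_1,\dots,y_p$ be independent points with law $\mu\ll dV$, independent of the $x_i$.
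\begin{enumerate}
\item Modulo rescaling of rows and columns, $(\ell_i(y_j))_{i\leq M,\,j\leq p}$ converges in law to $A^{-1}B$. Here $A$ and $B$ are independent matrices of sizes $M\times M$ and $M\times p$ with independent standard complex Gaussian entries.
\item Given $x_{M+1},\dots,x_N$, the law of $[\ell_1]\in\PP(W_M)$ in balanced coordinates converges in probability to the uniform law. That is, the hypersurface through $x_2,\dots,x_N$ is asymptotically the zero set of a Gaussian element of $W_M$.
\end{enumerate}
\end{cor}

For instance, $\ell_1(y_1)\ell_2(y_2)/(\ell_1(y_2)\ell_2(y_1))$ converges in law to the cross-ratio of four independent uniform points on the round sphere, whatever $X$, $L$, $dV$ and $\beta_k$ are.

\subsection{Application to K\"ahler--Einstein geometry}

Suppose that $K_X$ is ample. Take $L=K_X$ with the metric induced by $dV$, and $\beta_k=1$. Then \eqref{gibbs} does not depend on $dV$, and is the \emph{canonical} point process of \cite{be1}. Let $\omega_{KE}\in c_1(K_X)$ be the K\"ahler--Einstein metric, $dV_{KE}$ its normalized volume form, and $\omega_{FS}\in c_1(\mathcal O(1))$ the Fubini--Study form.

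\begin{thm}\label{ke}
Let $K_X$ be ample, $n\geq2$ and $M\geq2$. For the canonical point process,
\[
\frac1k[F_k]^*\omega_{FS}\longrightarrow\omega_{KE}
\qquad\text{and}\qquad
[F_k]_*dV_{KE}\longrightarrow\nu_{FS}
\]
weakly, in probability.
\end{thm}

Thus a single sample gives an algebraic map which asymptotically intertwines the K\"ahler--Einstein structures of $X$ and of a projective space of fixed dimension.

\subsection{Comparison with previous results}

\subsubsection{Random matrices}
For matrices with independent entries, Gaussian behaviour of null vectors is due to Nguyen and Vu \cite{nv}, following Tao and Vu \cite{tv}. The matrix $(s_i(x_j))$ is far from that setting, since each column of length $N$ depends on only $n$ parameters.

Physically, $W_M$ is the space of zero modes of the lowest Landau level with $N-M$ point impurities. Theorem \ref{main} is a projective form, for these modes, of the Gaussian value distribution that Berry \cite{berry} predicted for chaotic wave functions. Delocalization and universality in models with spatial structure have been obtained for wide band matrices \cite{dyyy} and for the Anderson model at weak disorder \cite{yy}; see also \cite{oa}. Those results cover intervals of energies and use a large or small parameter. Ours concerns zero energy only and is qualitative, but it needs no such parameter and allows the impurities to interact.

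\subsubsection{K\"ahler geometry}
The equidistribution of the points and the convergence of averaged K\"ahler forms are proved in \cite{be1,be2}. The first is used in the proof of Theorem \ref{ke}, but not in that of Theorem \ref{main}. In the theory of random sections of Shiffman and Zelditch \cite{sz} the Gaussian law is the starting assumption, whereas here it is the conclusion.

We borrow several classical ideas. The first is the Blaschke--Petkantschin formula of integral geometry \cite[Ch.~7]{sw}. Lemma \ref{pauli} is a nonlinear version of the Pauli bound on occupation numbers. We use it to prove long range order, much as infrared bounds are used by Fr\"ohlich, Simon and Spencer \cite{fss}. Finally, the principle that linear regression forces spherical symmetry goes back to Vershik \cite{ve} and Hardin \cite{ha}. We prove the projective version that we need.

\subsubsection*{Organization}
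Section \ref{s2} proves the exchange inequality. In Section \ref{s3} we apply it on hypersurfaces, and show that at the scale $k^{-1/2}$ the maps $[F_k]$ have non-degenerate stationary limits. In Section \ref{s4} we apply it in codimension two. This shows that in the limit the conditional mean of one section, given two others, vanishes on their common zero set. A Liouville argument then makes the conditional mean linear, and Theorem \ref{main} follows. The applications are proved in Section \ref{s5}, and Section \ref{s6} lists open problems.

\section{Exchange inequalities in large dimension}\label{s2}

\subsection{Setup}

From now on $n\geq2$ and $k$ is large, so that $N\asymp k^n$. Constants may depend on $M$ and on the data, but not on $k$. We measure lengths with a fixed K\"ahler form $\omega\in c_1(L)$. We write $F$ or $F_M$ for a measurably chosen balanced basis of $W_M$, scaled so that $\sup_X\|F\|=1$, and we declare it orthonormal. The symbol $\E$ denotes expectation for the point process.

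We use the standard compactness of quasi-plurisubharmonic functions \cite[Theorems 3.2.12 and 4.1.8]{ho}. If $e$ is a tuple of sections of $kL$ with $\sup\|e\|=1$, then $k^{-1}\log\|e\|^2$ lies in a fixed compact subset of the Sobolev space $W^{1,1}(X)$. In particular, for small $\delta>0$,
\begin{equation}\label{small}
dV\{\|e\|^{2b}<\delta\}\leq C/|\log\delta| .
\end{equation}
The same holds on $X^M$.

\begin{lem}\label{bounded}
Let $\lambda_j\to\lambda$ be probability measures on $\PP^{M-1}$, where $\lambda$ charges no hyperplane. If $g_j\in PGL_M(\C)$ and $(g_j)_*\lambda_j$ is balanced, then $(g_j)$ is relatively compact.
\end{lem}

\begin{proof}
Otherwise a subsequence of the normalized matrices tends to a singular matrix $g\neq0$. The balanced measures then converge to $g_*\lambda$, which is carried by a hyperplane and so is not balanced.
\end{proof}

For a tuple $e=(e_1,\dots,e_j)$ of sections put $Z_e=\int_{X^j}\|\det(e_i(y_l))\|^{2b}dV^{\otimes j}$, with $Z_\emptyset=1$.

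\begin{lem}\label{density}
If $e$ is an orthonormal tuple in $W_M$, then $c\leq Z_e\leq1$ for a constant $c>0$. Given $x_{M+1},\dots,x_N$, the joint density of any $m$ of the points $x_1,\dots,x_M$ is
\begin{equation}\label{cond}
\|F(y_1)\wedge\dots\wedge F(y_m)\|^{2b}\,Z_e/Z_F ,
\end{equation}
where $e$ is an orthonormal basis of the sections in $W_M$ vanishing at $y_1,\dots,y_m$. For $m=M$ this density is uniformly bounded, lies in a fixed compact subset of $L^1(X^M)$, and is less than $\delta$ only on a set of measure at most $C/|\log\delta|$.
\end{lem}

\begin{proof}
The ratio $\|\det(e_i(y_l))\|^2/\prod_l\|F(y_l)\|^2$ is at most one. Since $F$ is balanced, its integral is $j!/M^j$. So it is bounded below on a set whose measure is bounded below. Together with \eqref{small} this gives the bounds on $Z_e$.

As a function of $x_1,\dots,x_M$, the section $\det S$ is a constant multiple of $\det F$. Expanding $\det F$ in block triangular form gives \eqref{cond}. The last assertion follows from compactness on $X^M$.
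\end{proof}

\subsection{Statement of the exchange inequality}

Let $m\in\{1,2\}$ and $\tau\in\mathbb R$. For a complex number, or a vector in a Hermitian line, put
\[
\psi(c):=c\,|c|^{m-1+b+i\tau}.
\]
By Bertini's theorem, almost every $m$-tuple $e$ of sections of $kL$ vanishes transversally. Its zero set carries the measure
\[
\sigma_e:=\delta_0(e)\,dV ,
\]
where $\delta_0$ is the Dirac density at the origin of the Hermitian space $(kL)_x^{\oplus m}$. Up to a fixed smooth factor, $\sigma_e$ is the Riemannian volume of the zero set divided by $\|\nabla e_1\wedge\dots\wedge\nabla e_m\|^2$. When $m=n$ it is a discrete measure.

A \emph{test family} assigns to $e$, measurably, a section $w_e\in L^2(\sigma_e;kL)$, such that $w_{\lambda e}$ is a constant multiple of $w_e$ of modulus $|\lambda|^m$ for $\lambda\in\C^*$. The norm $\|w_e\|_{L^2(\sigma_e)}$ is then invariant under scaling of $e$.

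Fix a measurable rule selecting, up to a scalar, a basis $e_\Lambda$ of each $m$-dimensional subspace $\Lambda\subset H^0(X,kL)$. When $\Lambda\subset W_{m+1}$, we scale $e_\Lambda$ to have Gram determinant one, and we let $r_\Lambda\in W_{m+1}$ be a unit vector orthogonal to $\Lambda$.

\begin{thm}\label{exchange}
For every test family and every such rule,
\[
\E\int_{Gr(m,W_{m+1})}\big|\langle\psi(r_\Lambda),w_{e_\Lambda}\rangle_{L^2(\sigma_{e_\Lambda})}\big|^2\,d\Lambda
\ \leq\ \frac CN\,\E\,\|w_{e_{W_m}}\|_{L^2}^2 .
\]
Here $d\Lambda$ is the invariant probability measure, and $C$ is independent of $w$, $\tau$ and the rule.
\end{thm}

The point is that $w$ may depend on $\Lambda$ in an arbitrary nonlinear way.

\subsection{Proof of the exchange inequality in Theorem \ref{exchange}}

\begin{lem}\label{pauli}
Let $f_1,\dots,f_q$ be bounded functions on a finite measure space $(B,\sigma)$, linearly independent in $L^2(\sigma)$. Put $D=\det(f_i(y_j))$, and sample $(y_1,\dots,y_q)$ with density proportional to $|\psi(D)|^2$. Let $r=D(\cdot,y_2,\dots,y_q)$. Then, for all $w\in L^2(\sigma)$,
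\[
\E\,\frac{|\langle\psi(r),w\rangle|^2}{\|\psi(r)\|_{L^2}^2}\leq\frac{\|w\|_{L^2}^2}q .
\]
\end{lem}

\begin{proof}
Let $Z=\int|\psi(D)|^2d\sigma^{\otimes q}$. Since $\psi$ is odd, the function
\[
A(y_0,\dots,y_q)=\sum_{i=0}^q(-1)^iw(y_i)\,\psi\big(D(y_0,\dots,\widehat{y_i},\dots,y_q)\big)
\]
is antisymmetric, and all off-diagonal terms in $\int|A|^2$ are equal. The terms with $i=0,1$ in $A$ are $w(y_0)\psi(r(y_1))$ and $-w(y_1)\psi(r(y_0))$. Hence
\[
0\leq\int|A|^2=(q+1)Z\|w\|_{L^2}^2-(q+1)q\int|\langle\psi(r),w\rangle|^2\,d\sigma^{\otimes(q-1)} .
\]
The density of $(y_2,\dots,y_q)$ is $\|\psi(r)\|_{L^2}^2/Z$, so this is the claim.
\end{proof}

\subsubsection{End of proof of Theorem \ref{exchange}}
Put $q=N-m$. We first compute the law of $Y=(x_{m+1},\dots,x_N)$ given $W_m$. Fix any inner product on $H^0(X,kL)$. For linearly independent functionals $v_1,\dots,v_q$ and any continuous function $\Phi$ on the Grassmannian of $m$-planes,
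\[
\Phi\Big(\bigcap_i\ker v_i\Big)=c_N\int\Phi(\Lambda)\,\big|\det(v_i|_{\Lambda^\perp})\big|^{2m}\prod_i\delta_0(v_i|_\Lambda)\,d\Lambda .
\]
Indeed, the real Jacobian of $\Lambda\mapsto(v_i|_\Lambda)_i$ at its only zero is $|\det(v_i|_{\Lambda^\perp})|^{2m}$. Apply this to the evaluations at the points of $Y$, and integrate over $Y$. The order of integration can be exchanged by the coarea formula on the incidence manifold of pairs $(\Lambda,Y)$.

When $\Lambda$ vanishes on $Y$, the marginal density of $Y$ is $\|D(Y)\|^{2b}$ times a function of $\Lambda$, where $D$ is the Slater determinant of $H^0(X,kL)/\Lambda$ on the zero set of $\Lambda$. Hence, given $W_m=\Lambda$, the law of $Y$ is proportional to
\begin{equation}\label{bp}
\|D(Y)\|^{2m+2b}\,\sigma_{e_\Lambda}^{\otimes q}=\|\psi(D(Y))\|^2\,\sigma_{e_\Lambda}^{\otimes q}.
\end{equation}
The computation also shows that the law of $W_m$ is absolutely continuous.

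Apply Lemma \ref{pauli}, using a measurable unit frame of $L$. The function $r$ there is the restriction of a generator of $W_{m+1}/W_m$. Thus, with $\Lambda=W_m$,
\begin{equation}\label{normalized}
\E\,\frac{|\langle\psi(r_\Lambda),w_{e_\Lambda}\rangle|^2}{\|\psi(r_\Lambda)\|_{L^2}^2}\leq\frac1q\,\E\|w_{e_\Lambda}\|_{L^2}^2 .
\end{equation}

Now condition instead on $x_{m+2},\dots,x_N$. Let $(e,r)$ be an orthonormal basis of $W_{m+1}$, with $e$ spanning $\Lambda$. In the chart $a\mapsto\operatorname{span}(e-ar)$, $a\in\C^m$, the coordinate of $W_m$ is $(e/r)(x_{m+1})$. By \eqref{cond} its density at $a=0$ is
\[
\frac{Z_e}{Z_F}\int\|r\|^{2b}\,\delta_0(e/r)\,dV=\frac{Z_e}{Z_F}\,\|\psi(r)\|_{L^2(\sigma_e)}^2 .
\]
Here $\sigma_e=\sigma_{e_\Lambda}$ and $Z_e/Z_F\geq c$. So this density cancels the denominator in \eqref{normalized}, which proves the theorem. \qed

\section{Long range order and scaling limits}\label{s3}

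\subsection{Long range order for pencils}

Let $P_\epsilon=e^{-\epsilon\partial^*\partial}$ be the heat semigroup of $\omega$.

\begin{prop}\label{lro}
Let $\chi$ be a smooth real function on $\PP^1$ and put $H=\chi\circ[F_2]$. Suppose that $R_k\to\infty$ and $\epsilon_k:=R_k^2/k\to0$. Then, in probability,
\[
P_{\epsilon_k}H-\int H\,dV\to0\ \text{ in }L^1(X),\qquad H-\int H\,dV\to0\ \text{ weakly}.
\]
\end{prop}

\begin{proof}
Write $F_2=(s,t)$ and $f=s/t$. By a partition of unity we may assume that $\chi$ has compact support in $\C$. Write $\|t\|^{2b}dV=\rho\,\omega^n$. By Lemma \ref{density}, $\sup\|t\|^{2b}\in[c,1]$. So $\rho=e^u$, where $u$ is uniformly bounded above and lies in a fixed compact subset of $W^{1,1}$. Put
\[
\theta:=\rho\,|k^{-1/2}df|^b\,\partial H .
\]
We have $y|y^b-1|\leq Cb(1+y^2)$ for $y\geq0$, and $\int f^*\omega_{FS}\wedge\omega^{n-1}\leq Ck$. Therefore
\begin{equation}\label{err}
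\|\theta-\rho\,\partial H\|_{L^1}\leq Cb\sqrt k\longrightarrow0 .
\end{equation}

\emph{Step 1: an infrared bound.} For a smooth $(1,0)$-vector field $v$, use Theorem \ref{exchange} with $m=1$, $\tau=0$ and
\[
w_e=\big(\|k^{-1/2}\nabla e\|/\sup\|e\|\big)^b\,\nabla_ve .
\]
The first factor is bounded, by the Cauchy estimates. So $\|w_e\|_{L^2}^2\leq C\int_{\{e=0\}}|v|^2\omega^{n-1}$. On the zero set of $s-at$ we have $\nabla(s-at)=t\,df$, and hence
\[
\sup\|s-at\|^b\,\langle\psi(t),w_{s-at}\rangle=\int\delta_0(f-a)\,|k^{-1/2}df|^b\,\overline{df(v)}\,\rho\,\omega^n .
\]
Multiply the conjugate of this identity by $\partial\chi/\partial a$ and integrate in $a$. For $a\in\supp\chi$, replacing $(s-at,t)$ by an orthonormal basis changes the pairing by a bounded factor. The theorem and the Cauchy--Schwarz inequality give
\begin{equation}\label{ir}
\E\Big|\int\theta(v)\,\omega^n\Big|^2\leq\frac CN\,\E\int_Z|v|^2\omega^{n-1}.
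\end{equation}
Here $Z$ is the divisor of $W_1$, whose volume is $O(k)$. For fixed $v$ the right side is $O(k^{1-n})$.

Let $K=(\partial^*\partial)^{-1}\partial^*$, so that $K\partial h$ is $h$ minus its mean. The kernel of $K$ is weakly singular, so $K$ is compact from $L^1$ to $L^1$. Write $P_\epsilon K\theta(x)=\int\theta(v_x)\omega^n$. The standard bound on derivatives of the heat kernel gives
\[
\sup_y\int|v_x(y)|^2\omega^n(x)\leq C\int_{2\epsilon}^\infty T\cdot T^{-n-1}dT\leq C\epsilon^{1-n}.
\]
Integrating \eqref{ir} in $x$, we obtain
\begin{equation}\label{ir2}
\E\|P_{\epsilon_k}K\theta\|_{L^2}^2\leq CR_k^{2-2n}\longrightarrow0 .
\end{equation}

\emph{Step 2: removing the weight.} By \eqref{err}--\eqref{ir2}, any subsequence has a further subsequence along which, almost surely, $P_{\epsilon_k}K(\rho\,\partial H)\to0$ in $L^1$ and $\int\rho\,\partial H(v)\omega^n\to0$ for a countable $C^1$-dense set of $v$. Fix such a realization. We may assume that $u\to u_\infty$ and $\rho\to\rho_\infty=e^{u_\infty}$ in $W^{1,1}$, and that $H\to H_\infty$ weakly-$*$ in $L^\infty$.

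In the limit, $\partial(\rho_\infty H_\infty)=H_\infty\partial\rho_\infty$. It follows that
\[
\partial\Big(\frac{\rho_\infty H_\infty}{\rho_\infty+\delta}\Big)=H_\infty\frac{\delta\rho_\infty}{(\rho_\infty+\delta)^2}\,\partial u_\infty\longrightarrow0\quad\text{in }L^1\text{ as }\delta\to0 .
\]
So the real function $H_\infty$ is constant, which is the second assertion.

Up to an additive constant, $\rho H=K(\rho\,\partial H)+K(H\partial\rho)$. The last term converges in $L^1$ because $K$ is compact. Hence $P_{\epsilon_k}(\rho H)$ converges in $L^1$, necessarily to $\rho_\infty H_\infty$. Approximating $\rho_\infty$ by continuous functions shows that $P_{\epsilon_k}(\rho H)-\rho_\infty P_{\epsilon_k}H\to0$ in $L^1$. Since $\rho_\infty>0$ almost everywhere and $H$ is bounded, $P_{\epsilon_k}H\to H_\infty$ in $L^1$.
\end{proof}

\subsection{Preliminaries on scaling limits}

Let $\cF_M$ be the set of non-zero holomorphic maps $F:\C^n\to\C^M$, modulo multiplication by nowhere vanishing holomorphic functions. Convergence means uniform convergence on each ball after such a multiplication.

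The class of $F$ is determined by the current $T_F=dd^c\log|F|^2$ and the meromorphic map $[F]$. A sequence for which $T_F$ has locally bounded mass has a convergent subsequence. Indeed, on a ball we can subtract pluriharmonic functions to make $\log|F|^2$ relatively compact in $L^1_{loc}$, and then apply Montel's theorem. The local limits patch because line bundles on $\C^n$ are trivial. Thus $F\mapsto(T_F,[F])$ identifies $\cF_M$ with a closed subset of a Polish space, with weak convergence in the first factor and local convergence in measure in the second. Maps defined on balls exhausting $\C^n$ are treated in the same way, by extending the current by zero and the map by a constant.

Divide $X$, up to a null set, into finitely many open sets, each relatively compact in a chart on which $L$ is trivial. In these charts put
\[
F^x(z):=F_M(x+z/\sqrt k).
\]
The law of $F^x$ for $x\sim dV$, with the point configuration fixed, is a random probability measure. The current $dd^c\log|F_M|^2$ on $X$ has class $kc_1(L)$. So the average over $x$ of the mass of $T_{F^x}$ in the ball $B_R$ is at most $CR^{2n}$, and these random measures are tight.

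By a \emph{limit} we mean a limit in distribution along a subsequence, taken jointly for all $M$ and with any other tight variables under discussion. A limit is a random probability measure $\cP_M$ on $\cF_M$. Almost surely it is \emph{stationary}, that is, invariant under translations of $\C^n$, and
\begin{equation}\label{mass}
\int\|T_F\|(B_R)\,d\cP_M\leq CR^{2n}.
\end{equation}
By stationarity, $F(0)\neq0$ for $\cP_M$-almost every $F$. The law $\nu_M$ of $[F(0)]$ is the limit of $[F_M]_*dV$, and is balanced. Let $\mathcal I$ denote the $\sigma$-field of translation invariant events.

\begin{lem}\label{pencil}
Almost surely, $[F(0)]$ is independent of $\mathcal I$ under $\cP_2$. Moreover $[F]$ is non-constant for $\cP_2$-almost every $F$, and $\nu_2$ has no atoms.
\end{lem}

\begin{proof}
The average of $H$ over a coordinate ball of radius $R/\sqrt k$ changes by $O(R^{-1/2})$ if $H$ is replaced by $P_{R/k}H$. Proposition \ref{lro} applies to arbitrarily slowly growing sequences. So the averages of $\chi([F])$ over $B_R$ tend to $\int\chi\,d\nu_2$ as $R\to\infty$, and the mean ergodic theorem gives the independence.

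If $[F]$ were constant with positive probability, independence would make $\nu_2$ a Dirac mass, which is not balanced. Finally, $\nu_2$ is the law of $[F(z)]$ for $z$ uniform in a ball, and so has no atoms.
\end{proof}

We need two ways of comparing different values of $M$.

\subsubsection*{Projection from independent points}
The map $[F_{M-m}]$ is obtained from $[F_M]$ by projecting from the $m$ points $p_i=[F_M](x_i)$, $M-m<i\leq M$, and then rebalancing. By Lemma \ref{density}, the limit law of $(\cP_M,(p_i))$ has the same null sets as the law under which the $p_i$ are independent samples from $\nu_M$. If $\nu_M$ charges no hyperplane, then the $p_i$ are linearly independent, and the rebalancing stays bounded by Lemma \ref{bounded}. In that case $\cP_{M-m}$ is the projection of $\cP_M$, up to a linear change of coordinates.

\subsubsection*{Projection from nearby points}
Take $x\sim dV$ independent of the process. Let $B$ be the coordinate ball of radius $R/\sqrt k$ about $x$, and let $n_B$ count the points defining $W_{M-m}$ that lie in $B$. By symmetry and \eqref{cond}, every non-negative function $\Phi$ of $(x,W_{M-m})$ satisfies
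\begin{equation}\label{insert}
\E\Big[\binom{n_B}m\Phi\Big]\asymp R^{2nm}\,\E'\big[\|F_M(y_1)\wedge\dots\wedge F_M(y_m)\|^{2b}\,\Phi\big].
\end{equation}
Under $\E'$ the $y_i$ are independent uniform points of $B$, and $W_{M-m}$ is replaced by the subspace of $W_M$ vanishing at them. The constants depend on $m$ and $M$. Taking $\Phi=1$ shows that all moments of $n_B$ are bounded in $k$.

\subsection{Non-degeneracy of the limits}

\begin{prop}\label{nondeg}
Almost surely, every limit has the following properties.
\begin{enumerate}
\item $\nu_M$ charges no hyperplane.
\item For $\cP_M$-almost every $F$, the components of $F$ are linearly independent.
\item For $\cP_3$-almost every $F$, the map $[F]$ has generic rank two.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Suppose that $E\subsetneq\C^M$ is a subspace of minimal dimension $d$ whose projectivization has positive mass. Sample $M-2$ independent points from $\nu_M$. With positive probability, $d-1$ of them are linearly independent points of $E$ and the others are linearly independent modulo $E$. This uses the minimality of $E$ and the fact that a balanced measure is not carried by a hyperplane.

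Project from the span of these points. The part of $\nu_M$ outside the span is sent to a measure on $\PP^1$ with an atom at the image of $E$ and with positive mass elsewhere. This measure is dominated by a limit of M\"obius images of $[F_2]_*dV$. But $\nu_2$ has no atoms, so any such limit either has no atoms or is a Dirac mass. This is a contradiction.

(2) The case $M=2$ is Lemma \ref{pencil}. Assume the claim for $M-1$. Projecting from an independent point shows that the image of $F\in\cF_M$ spans a space of dimension at least $M-1$. So its values at $m=M-2$ uniform points of $B_1$ are linearly independent. Together with \eqref{small}, this shows that the weight on the right of \eqref{insert}, with $R=1$, is bounded below in probability. As $n_B$ has bounded moments, the limit law of the pencil under $\E'$ is absolutely continuous with respect to the mean of $\cP_2$. The projected map is therefore non-constant. This forces the span to have dimension $M$.

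(3) Fix $R$ and $m$, and take $M=m+3$ in \eqref{insert}. In the limit under $\E'$, the element $F\in\cF_3$ is the projection of some $G\in\cF_{m+3}$, with independent components, from $G(z_1),\dots,G(z_m)$, where the $z_i$ are uniform in $B_R$.

If $[G]$ has rank at least two, then so does $[F]$. Indeed, at a suitable point, $G$ and two of its first derivatives span a space of dimension three. As long as there are at least four components, $G(z_i)$ almost surely lies outside that space, and we can project one point at a time.

If $[G]$ has rank one, then $\{G\wedge G(z_i)=0\}$ contains an irreducible hypersurface of $\C^n$ through $z_i$. These $m$ hypersurfaces are almost surely distinct, and $F$ vanishes on all of them. Lelong's lower bound on their volumes gives $\|T_F\|(B_{2R})\geq c\,mR^{2n-2}$, with $c$ depending only on $n$.

By \eqref{insert}, the law of $F$ on the event $n_B=m$ is bounded by a multiple of its law under $\E'$. So in the limit, almost surely,
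\begin{equation}\label{alt}
[F]\text{ has rank two}\quad\text{or}\quad\|T_F\|(B_{2R})\geq c\,n_BR^{2n-2}.
\end{equation}

It remains to bound $n_B$ from below. Apply \eqref{cond} to $x_4$, given $x_5,\dots,x_N$, and use \eqref{small}. For a positive integer $m$ this yields
\[
m\geq\E[n_B1_{n_B\leq m}]\geq c\,\delta R^{2n}\big(\Prob(n_B<m)-C/|\log\delta|\big),
\]
with constants independent of $m$ and $R$. Take $R$ a large integer, $m=R^3$ and $\delta=R^{-1/2}$. Since $2n\geq4$, we get $n_B\geq R^3$ with probability tending to one as $R\to\infty$. By \eqref{mass} and Markov's inequality, the probability of the second alternative in \eqref{alt} then tends to zero.
\end{proof}

\section{Proof of the universality theorem}\label{s4}

Until Section \ref{end} we take $M=3$. We write $\cP=\cP_3$ and $\nu=\nu_3$, and $\E_\cP$ for expectation under $\cP$. All assertions hold for almost every realization of $\cP$. Let $Q$ be the unit cube in $\C^n$.

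\subsection{Preliminaries on stationary maps}

Let $S$ be a stationary random current of order zero with finite mean local mass. Its mean is translation invariant, so it has constant coefficients. Hence
\begin{equation}\label{stokes}
\E_\cP\,dd^cS=0 .
\end{equation}
We also use the following form of the Cram\'er--Wold theorem: a measure on projective space which charges no hyperplane is determined by its linear projections to $\PP^1$. This is the usual theorem in an affine chart. The projections of such a measure depend continuously on the centre.

\begin{lem}\label{onto}
The measure $\nu$ has the same null sets as $\nu_{FS}$. For almost every $o\in\PP^2$ and $\cP$-almost every $F$, the map $[F]$ takes the value $o$ at a point where it is a submersion. Under $\cP$, the point $[F(0)]$ is independent of $\mathcal I$.
\end{lem}

\begin{proof}
By B\'ezout's theorem on $X$ and Fatou's lemma, the form $[F]^*\omega_{FS}^2$ has finite mean local mass. A smooth top form $\alpha$ on $\PP^2$ with integral zero equals $dd^c\eta$ for a smooth form $\eta$. Resolving $[F]$ shows that $[F]^*\alpha=dd^c[F]^*\eta$ as currents. By \eqref{mass} and \eqref{stokes}, $[F]^*\alpha$ has mean zero.

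By the coarea formula, the mean volume in $Q$ of the regular part of the fibre over $o$ is therefore the same for almost all $o$. It is positive, since $[F]$ has rank two. The same argument applies to each ergodic component of $\cP$. Having a regular point in the fibre is an invariant event, so the second assertion follows. The measure $\nu$ is absolutely continuous because the rank is two, and its density is positive almost everywhere by the second assertion.

Let $\nu'$ be the conditional law of $[F(0)]$ given $\mathcal I$. By Lemma \ref{pencil} and projection from an independent point, $\nu'$ and $\nu$ have the same projection from almost every $o$. By continuity this holds for every $o$, so $\nu'=\nu$.
\end{proof}

\subsection{The conditional mean vanishes on the base locus}

For $g\in GL_3(\C)$ write $(s,t,r)=gF$, and put
\[
\Sigma:=\{s=t=0,\ ds\wedge dt\neq0\}\subset\C^n .
\]
Since $1/|z|$ is locally integrable on $\C^2$, we have $\E_\cP\big[|r(0)|/|(s,t)(0)|\big]<\infty$ for almost every $g$. Condition on the class of $(s,t)$ in $\cF_2$ and fix a representative of this class. Then $r$ is a random entire function. By stationarity, its $L^1$ norm on each ball is conditionally integrable, and hence so is its supremum on each ball. Thus
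\[
\hat r:=\E_\cP[\,r\mid s,t\,]
\]
is an entire function, and $(s,t,\hat r)$ is again a stationary element of $\cF_3$.

\begin{prop}\label{vanish}
For almost every $g$, the function $\hat r$ vanishes on $\Sigma$, $\cP$-almost surely.
\end{prop}

\begin{proof}
Fix $j\leq n$, a function $\xi\in C_c^\infty(0,\infty)$, and a bounded continuous function $\varphi$ on $\cF_2$ which depends only on the restriction to a ball. At a common zero $z$ of $s$ and $t$ put $\eta=\partial_js(z)$ and
\[
\kappa=\varphi\big((s,t)(z+\cdot)\big)\min\Big(1,\frac{|ds\wedge dt|^2}{|\eta|^4}\Big),\qquad
h=\kappa\,|\eta|^4\,\frac r\eta\,\xi\Big(\Big|\frac r\eta\Big|\Big),
\]
with $\kappa=h=0$ where $\eta=0$. The measure $h\,\delta_0(s,t)\,dz$ does not depend on the representative of $F$. The same formulas make sense on $X$, with $(s,t,r)=gF_3$ and derivatives taken in the rescaled coordinates. Put
\[
I_k(g)=\int_Xh\,d\sigma_{(s,t)} .
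\]

\emph{Step 1: the estimate on $X$.} Let $J=\sup_X\|(s,t)\|$. Let $I_k^\delta(g)$ be the part of the integral where $(\|\eta\|/J)^b\geq\delta$. Use Theorem \ref{exchange} with $m=2$ and
\[
w_{(s,t)}=\bar\kappa\,\eta\,\|\eta\|^{1+i\tau}\,(\|\eta\|/J)^{-b}\,1_{\{(\|\eta\|/J)^b\geq\delta\}} .
\]
The common zero set of $s$ and $t$ has volume $O(k^2)$. Rescaling the two derivatives contributes a factor $k^{-2}$, so
\[
\|w_{(s,t)}\|_{L^2}^2\leq C\delta^{-2}\int\|ds\wedge dt\|^2d\sigma_{(s,t)}\leq C\delta^{-2}.
\]
Moreover,
\[
\langle\psi(r),w_{(s,t)}\rangle=J^b\int_{(\|\eta\|/J)^b\geq\delta}\kappa\,\|\eta\|^4\,\frac r\eta\,\Big|\frac r\eta\Big|^{1+b+i\tau}d\sigma_{(s,t)} .
\]

Let $g$ range over a compact set $\mathcal K$. Then $J^b\geq c$ by Lemma \ref{density}. By Proposition \ref{nondeg}(1) and Lemma \ref{bounded}, there is an event $\Omega_k$, of probability as close to one as we wish for large $k$, on which the following holds. For all $g\in\mathcal K$, the pair $(s,t)$ is a scalar multiple of $ae_\Lambda$, where $e_\Lambda$ is a balanced basis of its span $\Lambda$ and $a$ lies in a fixed compact subset of $SL_2(\C)$. This scalar, and the ratio of $r$ to $r_\Lambda$ modulo $\Lambda$, are bounded above and below.

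Apply the theorem to the rule $\Lambda\mapsto ae_\Lambda$ for each $a$, and integrate in $a$. This gives
\[
\E\Big[1_{\Omega_k}\int_{\mathcal K}|\langle\psi(r),w_{(s,t)}\rangle|^2dg\Big]\leq\frac C{\delta^2N},
\]
uniformly in $\tau$. By Fourier inversion, $\xi(y)=\int\xi_b(\tau)y^{1+b+i\tau}d\tau$ with $\int|\xi_b|\leq C$. Hence $I_k^\delta\to0$ in $L^2(\mathcal K)$, in probability.

\emph{Step 2: passing to the limit.} For $\gamma\in C_c(GL_3(\C))$, the coarea formula gives
\[
\int\gamma(g)I_k(g)\,dg=\int_X\Phi(F^x)\,dV(x),\qquad
\Phi(F):=\int\gamma(g)\,h(0)\,\delta_0\big((s,t)(0)\big)\,dg .
\]
Normalize $|F(0)|=1$. On the support of the last integrand, $|r(0)|$ and hence $|\eta|$ are bounded above and below. So $\Phi$ is bounded, and it is continuous where $F(0)\neq0$. For the same reason, the cutoff in $I_k^\delta$ affects only points $x$ with $\|F_3(x)\|^b\leq C\delta$. By \eqref{small}, their measure tends to zero with $\delta$. We conclude that $\E_\cP\Phi=0$.

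\emph{Step 3: conditioning.} Let $\gamma,\varphi,\xi$ run through countable determining families. By stationarity and the coarea formula, for almost every $g$,
\[
\E_\cP\int_Qh\,\delta_0(s,t)\,dz=0,
\]
and the integral converges absolutely. The identity extends to all bounded measurable $\varphi$. By stationarity (Campbell's formula), we may then replace $\varphi((s,t)(z+\cdot))1_Q(z)$ by any bounded measurable function of $z$ and $(s,t)$ with bounded support in $z$. Hence, almost surely,
\[
\E_\cP\big[\,r(z)\,\xi(|r(z)/\partial_js(z)|)\mid s,t\,\big]=0
\]
for almost every $z\in\Sigma$ with $\partial_js(z)\neq0$. Let $\xi$ increase to $1$ and let $j$ vary. The proposition follows since $\hat r$ is continuous.
\end{proof}

\subsection{The conditional mean is linear}

We now also regard $s,t,r$ as the linear forms on $\C^3$ given by the rows of $g$.

\begin{prop}\label{regression}
For almost every $g$ there are constants $c_1,c_2$ such that, under $\nu$, the conditional expectation of $r/t$ given $s/t$ is $c_1s/t+c_2$.
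\end{prop}

\begin{proof}
Let $Z$ be the union of the components of $\{s=0\}\subset\C^n$ which are not contained in $\{t=0\}$, and let $\tilde Z$ be its normalization. For almost every $g$, these are exactly the components not contained in $\{F=0\}$.

\emph{Step 1: $q:=\hat r/t$ is holomorphic on $\tilde Z$.} Fix $F$ and the form $s$. There are countably many prime divisors of $\tilde Z$ lying over $\{F=0\}$. For almost every choice of the forms $t$ and $r$, the function $r/t$ has no pole along any of them. By Sard's theorem, for almost every $g$ all common zeros of $s$ and $t$ outside $\{F=0\}$ belong to $\Sigma$.

Thus $r/t$ has no pole along any prime divisor of $\tilde Z$ whose image misses $\Sigma$. Given $(s,t)$, this is a closed linear condition on $r$, so $\hat r$ satisfies it too. Near a point of $\Sigma$, the hypersurface $Z$ is smooth and $t|_Z$ vanishes simply along $\Sigma$, where $\hat r=0$ by Proposition \ref{vanish}. So $q$ has no polar divisor, and it is holomorphic by normality.

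\emph{Step 2: $q$ is locally constant.} By Crofton's formula and \eqref{mass}, $Z\cap Q$ has finite mean volume for almost every form $s$. At a point where $F\neq0$, the integral of $|r/t|$ over a bounded set of forms $t,r$ is bounded independently of the point. Hence, for almost every $g$,
\[
\E_\cP\int_{Z\cap Q}|q|\leq\E_\cP\int_{Z\cap Q}|r/t|<\infty .
\]
So the stationary current $S=\log(1+|q|^2)\,[Z]$ has finite mean local mass. The current $dd^cS$ is the direct image of $q^*\omega_{FS}$ from a resolution of $\tilde Z$, and is therefore positive. By \eqref{stokes} it vanishes, so $q$ is locally constant.

\emph{Step 3: conclusion.} Replacing $s$ by $s-at$ does not change $\hat r$. So, for almost every $g$, Step 2 applies to $s-at$ for almost every $a$. By Lemma \ref{onto} there is a point $z_0\in\Sigma$. Near $z_0$, the functions $s,t$ are part of a coordinate system, and $\hat r=f_1s+f_2t$ with $f_1,f_2$ holomorphic. On $\{s=at\}$ the function $af_1+f_2$ is constant, and so equals its value at $z_0$. Hence
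\[
\hat r=c_1s+c_2t,\qquad c_i=f_i(z_0),
\]
on almost all of these hypersurfaces near $z_0$, and therefore on $\C^n$.

The coefficients $c_1,c_2$ are uniquely determined, so they are translation invariant functions of $(s,t)$. By the definition of $\hat r$, the variable $((r-c_1s-c_2t)/t)(0)$ has conditional mean zero given $c_1$, $c_2$ and $(s/t)(0)$. By Lemma \ref{onto}, $[F(0)]$ is independent of $(c_1,c_2)$. So almost any value of $(c_1,c_2)$ has the required property.
\end{proof}

\subsection{Identification of the limit for $M=3$}

\begin{prop}\label{three}
We have $\nu_3=\nu_{FS}$.
\end{prop}

\begin{proof}
For almost every line in $\PP^2$, affine coordinates $(x,y)$ on its complement are $\nu$-integrable. Translate them to have mean zero. By Proposition \ref{regression}, for almost every line and almost every $\lambda\in\C$,
\begin{equation}\label{lin}
\E_\nu[\,y\mid x+\lambda y\,]=\alpha(\lambda)(x+\lambda y).
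\end{equation}
There is no constant term because the means vanish. The subharmonic function
\[
U(\lambda)=\E_\nu\log\frac{|x+\lambda y|^2}{|x|^2+|y|^2}
\]
satisfies $\partial U/\partial\lambda=\alpha$. Its Laplacian is a positive multiple of the law of $-x/y$, which has full support by Lemma \ref{onto}.

For an integer $l\neq0$ and $\tau\in\mathbb R$ put
\[
G(\lambda)=\E_\nu\Big[\Big(\frac{x+\lambda y}{|x+\lambda y|}\Big)^l|x+\lambda y|^{i\tau}\Big].
\]
This function is continuous and belongs to $W^{1,1}_{loc}$. Differentiating and using \eqref{lin} gives
\[
\frac{\partial G}{\partial\lambda}=\frac{i\tau+l}2\,G\,\frac{\partial U}{\partial\lambda},\qquad
\frac{\partial G}{\partial\bar\lambda}=\frac{i\tau-l}2\,G\,\frac{\partial U}{\partial\bar\lambda}.
\]
On a disc where $G\neq0$, equality of the mixed derivatives of $\log G$ would give $l\,\Delta U=0$, which is impossible. So $G$ vanishes identically. Hence each $x+\lambda y$ has a rotation invariant law. By the Cram\'er--Wold theorem, $\nu$ is invariant under $(x,y)\mapsto e^{i\vartheta}(x,y)$ for all real $\vartheta$.

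Since $\nu$ is balanced, its stabilizer in $PGL_3(\C)$ is a closed subgroup of $PU(3)$. We have shown that it contains the circle of complex reflections in almost every line, and hence in every line. These circles generate $PU(3)$.
\end{proof}

\subsection{End of proof of Theorem \ref{main}}\label{end}

Projecting from a point gives $\nu_2=\nu_{FS}$. Let $M\geq4$, put $\nu=\nu_M$, and assume that every limit $\nu_{M-1}$ is the Fubini--Study measure. Then the projection of $\nu$ from $\nu$-almost every $p$ is a projective image of the Fubini--Study measure. By continuity and Lemma \ref{bounded}, this holds for every $p\in\supp\nu$.

For a linear form $s$ put
\[
H(s)=\exp\int\log\big(|s(z)|^2/|z|^2\big)\,d\nu(z).
\]
Let $p\in\supp\nu$. Projecting from another point of the support shows that the $\epsilon$-ball about $p$ has mass $O(\epsilon^2)$. So the logarithm of the distance to $p$ is integrable. For the Fubini--Study measure, $H$ is a multiple of $|s|^2$. It follows that $H$ is a positive definite Hermitian form on the hyperplane $p^\perp$ of forms vanishing at $p$.

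We glue these forms. In dimension at least three, any two basis vectors lie in a common coordinate hyperplane. So compatible Hermitian forms on the coordinate hyperplanes extend uniquely to the whole space. Choose linearly independent $p_1,\dots,p_M\in\supp\nu$, and let $H_0$ be the Hermitian form equal to $H$ on each $p_i^\perp$.

If $p\in\supp\nu$ is in general position with respect to the $p_i$, uniqueness applied in $p^\perp$ gives $H=H_0$ on $p^\perp$, as $\dim p^\perp\geq3$. This covers $\nu$-almost every $p$. For an arbitrary $p\in\supp\nu$, repeat the argument with $M-1$ points sampled from $\nu$ in place of the $p_i$.

Every form $s$ vanishes at some point of $\supp\nu$. Indeed, $\cP_M$-almost every $[F]$ is non-constant and takes its values in $\supp\nu$. If $s$ had no zero there, then $F/s(F)$ would be bounded, and hence constant by Liouville's theorem. Therefore $H=H_0$ everywhere, and $H_0$ is positive definite.

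On any pencil of forms, $dd^c\log H$ is the corresponding projection of $\nu$ to $\PP^1$. By the Cram\'er--Wold theorem, $\nu$ is the Fubini--Study measure associated with $H_0$. Since $\nu$ is balanced, $\nu=\nu_{FS}$. This proves the theorem for $\mu=dV$.

Finally, let $\mu$ have a continuous density, and let $\nu'\leq C\nu_{FS}$ be a limit of $[F_M]_*\mu$. By the second assertion of Proposition \ref{lro}, $\nu'$ and $\nu_{FS}$ have the same projection from almost every $(M-2)$-tuple of points. So $\nu'=\nu_{FS}$. Approximating the density in $L^1$ gives the general case. \qed

\section{Applications to Slater determinants and K\"ahler--Einstein geometry}\label{s5}

\subsection{Proof of Corollary \ref{ginibre}}

Theorem \ref{main} says that $(\mathrm{id},[F])_*dV\to dV\otimes\nu_{FS}$ in probability. The same then holds for tensor powers. By Lemma \ref{density}, the conditional density of $(x_1,\dots,x_M,y_1,\dots,y_p)$, given the other points, lies in a fixed compact subset of $L^1(X^{M+p})$. Approximating this set by a finite one, we see that the conditional law of
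\[
[F](x_1),\dots,[F](x_M),\ [F](y_1),\dots,[F](y_p)
\]
converges in probability to $\nu_{FS}^{\otimes(M+p)}$. This is the law of the lines spanned by independent standard Gaussian vectors. By Cramer's rule,
\[
(\ell_i(y_j))=\big(F(x_1)\cdots F(x_M)\big)^{-1}\big(F(y_1)\cdots F(y_p)\big),
\]
which gives (1). The section $\ell_1$ spans the annihilator of $F(x_2),\dots,F(x_M)$, which gives (2). \qed

\subsection{Proof of Theorem \ref{ke}}

The second limit is a case of Theorem \ref{main}. We prove the first for any polarized manifold and any $\beta_k\to\beta\in(0,\infty)$. Let $\omega_0$ be the curvature of $\|\cdot\|$. Let $\omega_\beta=\omega_0+dd^c\varphi_\beta$ be the twisted K\"ahler--Einstein metric whose normalized volume form is $\mu_\beta=e^{\beta\varphi_\beta}dV$. In the canonical case $\omega_\beta=\omega_{KE}$. Berman \cite[Theorem 5.7]{be1} proves that $N^{-1}\sum\delta_{x_i}\to\mu_\beta$ in probability. In particular, the law of $(x_1,x_2)$ converges to $\mu_\beta^{\otimes2}$.

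Let $\rho_k$ be the probability measure proportional to $\|F\|^{2b}dV$. The function
\[
\|\det F(y_1,\dots,y_M)\|^{2b}\Big/\prod_i\|F(y_i)\|^{2b}
\]
is at most one. By Theorem \ref{main} it tends to one in measure, in probability. So the conditional law of $(x_1,\dots,x_M)$ differs from $\rho_k^{\otimes M}$ by $o(1)$ in total variation, in probability. Hence $\E\rho_k^{\otimes2}\to\mu_\beta^{\otimes2}$, and therefore $\rho_k\to\mu_\beta$ in probability.

The functions $k^{-1}\log\|F\|^2$ are relatively compact in $L^1$. Along a subsequence on which $\rho_k\to\mu_\beta$, any limit $\varphi$ makes $e^{\beta\varphi}dV$ proportional to $\mu_\beta$. So $\varphi-\varphi_\beta$ is constant, and $k^{-1}dd^c\log|F|^2\to\omega_\beta$ in probability.

Finally, $W_2\subset W_M$ has an absolutely continuous law, as noted after \eqref{bp}. So $W_M$ almost surely has no fixed divisor, and $dd^c\log|F|^2=[F]^*\omega_{FS}$. \qed

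\section{Outlook}\label{s6}

\subsection{$\beta=\infty$}
Formula \eqref{bp} and Lemma \ref{pauli} hold for every $b\geq0$, including the determinantal case $b=1$ and the Laughlin states. Boundedness of $\beta_k$ enters through \eqref{small}, Lemma \ref{density} and Proposition \ref{lro}. We do not know whether Theorem \ref{main} holds for fixed $b>0$.

\subsection{$\beta<0$}
On a Fano manifold the canonical point process has $\beta=-1$. The conditional densities \eqref{cond} are then unbounded, and our proof does not cover this case.

\subsection{Rates and growing rank}
The proof uses compactness and gives no rate of convergence. It would be interesting to know how fast $M$ may grow with $k$ in Corollary \ref{ginibre}. A quantitative version could be a step towards smooth convergence of the K\"ahler forms in \cite[Corollary 1.3]{be1}.

\end{document}
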